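# Consistency of string-net correlators: a proof by overlaying graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs, Schweigert and Yang constructed the correlators of a rational conformal field theory, with arbitrary boundaries and defects, as string nets. Their main theorem says that these correlators are invariant under mapping class groups and compatible with sewing. We give a short, self-contained proof that needs no theorem on moves between triangulations or graphs. A graph that suitably cuts the world sheet into discs absorbs any graph drawn over it, so two such graphs both have the same value as their union. Invariance follows at once. Sewing reduces to the fact that two discs glued along an arc form a disc.

## 1. Introduction

### Previous results

Consistent systems of correlators for rational conformal field theories were first constructed using three-dimensional topological field theory [3, 4]. Arbitrary defect networks were treated in [5]. String nets were brought into the subject in [6, 7]. Woike [8] constructs open-closed correlators for non-semisimple modular categories, using the modular microcosm principle.

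The simplest treatment I know that covers all boundaries and defects is that of Fuchs, Schweigert and Yang [1, Theorem 3.28], extended to pivotal bicategories in [2]. Their correlator is the defect network together with a "full" Frobenius graph in each region. Their proof rests on two global statements.

1. Any two full graphs are connected by a sequence of elementary moves [1, Lemma 3.22]. The verification is left to the reader.
2. Fullness survives sewing. This is argued by moving each additional edge off the seam by a suitable Frobenius move.

Statements of the first kind are usually deduced from classical connectivity theorems. Turaev [9] uses moves between spines, and [10] uses Pachner's theorem. The lattice construction in [11] uses Kirillov's theorem [12], which rests on Alexander's theorem on stellar moves.

### What is new

The theorem is that of [1]; the contribution here is the proof. We replace fullness, a condition on all possible extensions of a graph, by a condition on its faces: each face is a disc that touches the gluing boundary or a junction at most once. We call such a graph *filling*.

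An induction on edges shows that a filling graph absorbs every graph attached to it. For two filling graphs in general position this gives
$$[G]=[G\cup G']=[G'],$$
which replaces statement 1. Statement 2 becomes an observation about discs and involves no algebra.

The only topological inputs are general position for arcs, the fact that a compact connected surface with boundary can be cut into discs by arcs, and the fact that an arc cuts a disc into two discs. From [1] we take only the definitions and the string-net framework. The proof also covers mapping classes that move transparent defect lines. These are allowed by [1, Definition 2.17], although the proof there treats the whole defect network as fixed.

The local rules in Section 3 are standard [3], and invariance under inserting an edge appears in [11, §3.6]. The idea of comparing graphs by refinement, adding one edge at a time, is borrowed from two-dimensional Yang–Mills theory [13], [14, §1.6].

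## 2. The theorem

We recall the setting of [1].

**String nets.** Let $\mathcal C$ be a spherical fusion category over an algebraically closed field $k$ of characteristic zero, taken to be strictly pivotal. An *algebra* means a simple special symmetric Frobenius algebra $(A,\mu,\eta,\Delta,\varepsilon)$ in $\mathcal C$, normalised by $\mu\Delta=\mathrm{id}_A$.

A *string net* on an oriented surface is a linear combination of $\mathcal C$-labelled graphs, modulo isotopy and the relations of $\mathcal C$ inside embedded discs. Diffeomorphisms act by transporting graphs. The sewing maps concatenate graphs.

**World sheets.** A *world sheet* $S$ is a compact oriented surface $\Sigma$, possibly disconnected, with a finite labelled graph that meets every boundary circle.

- The complementary *regions* are labelled by algebras.
- The edges, called *lines*, are oriented. A line in the interior is a *defect line*, labelled by a bimodule over the adjacent algebras. A line in $\partial\Sigma$ is a *physical boundary*, labelled by a module.
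- A vertex is either a univalent endpoint on $\partial\Sigma$ or a *junction*. A junction is labelled by a module or bimodule morphism, viewed in $\mathcal C$ by realising $\otimes_A$ as a retract of $\otimes$.

The part of $\partial\Sigma$ outside the graph consists of open intervals, which we call *gaps*. Their closures contain no junctions and make up the parametrised gluing circles and gluing intervals. *Sewing* identifies two distinct gluing circles, or two distinct gluing intervals, with matching labels. It identifies gaps in pairs and joins the lines that end there.

To regard a physical boundary as an edge of a string net, one attaches along it a strip labelled by the monoidal unit [1, §3.4]. This commutes with sewing and diffeomorphisms, and edges inside the strips are invisible. We therefore draw all graphs on $\Sigma$ and leave the strips implicit.

The *space of conformal blocks* $\mathrm{Bl}(S)$ consists of the string nets with the boundary labels of $S$ that are fixed by an idempotent $p$. This idempotent draws an arc alongside each gap, labelled by the algebra of the region and attached to the two adjacent lines by its actions.

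**Mapping classes.** A defect line is *transparent* if its label is an algebra regarded as a bimodule over itself. We call all other lines *opaque*, including physical boundaries. A junction is opaque if it meets an opaque line, and transparent otherwise.

Let $\mathrm{Map}(S)$ be the group of classes of orientation-preserving diffeomorphisms that respect:

- the parametrisation and labels of the boundary;
- the opaque lines and junctions, with their orientations and labels;
- the algebra labels on the complement of the opaque lines.

Transparent lines and junctions need not be preserved. This group contains the group of [1, Definition 2.17], where preservation of line orientations and algebra labels is tacit.

**Correlators.** A *Frobenius graph* in a region labelled by $A$ is a graph with edges labelled by $A$ and vertices labelled by $\mu,\Delta,\eta,\varepsilon$. Its edges may also end at interior points of lines, where they are attached by the action of $A$. It is *full* if any addition of further edges and vertices can be undone using the algebra and module axioms [1, Definition 3.20].

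Two conventions are implicit here. The graph must be nonempty on a component of $\Sigma$ without lines. Additions must not create floating components, since a floating segment $\varepsilon\eta$ multiplies the string net by $\dim A$.

The *correlator* $\mathrm{Cor}(S)$ is the string net of the graph of $S$ together with a full Frobenius graph in every region [1, Definition 3.26].

**Theorem** ([1, Theorem 3.28]). *For every world sheet $S$, the correlator $\mathrm{Cor}(S)$ is a well-defined element of $\mathrm{Bl}(S)$. Moreover:*

1. *$\gamma\,\mathrm{Cor}(S)=\mathrm{Cor}(S)$ for every $\gamma\in\mathrm{Map}(S)$.*
2. *If $S'$ is obtained from $S$ by sewing along circles or intervals, then the sewing map takes $\mathrm{Cor}(S)$ to $\mathrm{Cor}(S')$.*

## 3. Nets and three local rules

The pairing $\beta=\varepsilon\mu$ and the copairing $\Delta\eta$ make an algebra $A$ self-dual. Symmetry of $A$ says that the resulting left and right identifications $A\cong A^\vee$ agree. Hence $A$-labelled edges need no orientation.

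Let $\mu_n\colon A^{\otimes n}\to A$ be the iterated product, with $\mu_0=\eta$. For $n\ge1$ put
$$v_n=\varepsilon\mu_n=\beta(\mathrm{id}\otimes\mu_{n-1})=\beta(\mu_{n-1}\otimes\mathrm{id}).$$
Bending either the first or the last leg of $v_n$ gives $\mu_{n-1}$. So $v_n$ is invariant under rotation, and it can label an $n$-valent vertex without any further choice.

The vertex $v_2$ is a plain edge. Up to bending legs, both $\eta$ and $\varepsilon$ are $v_1$, and both $\mu$ and $\Delta=(\mu\otimes\mathrm{id})(\mathrm{id}\otimes\Delta\eta)$ are $v_3$. By associativity,
$$v_n\circ(\mathrm{id}^{\otimes i}\otimes\mu\otimes\mathrm{id}^{\otimes(n-1-i)})=v_{n+1}\qquad(0\le i<n).\tag{1}$$

**Definition.** A *net* on $S$ is a finite piecewise smooth graph $G\subset\Sigma$, without isolated points, such that:

- $G$ contains the opaque lines and meets every component of $\Sigma$;
- $G$ agrees with the graph of $S$ near the opaque junctions and near the closures of the gaps;
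- away from the junctions, at most one further edge ends at any point of an opaque line.

The edges of $G$ outside the opaque lines are *algebra edges*. Each is labelled by the algebra of the place where it lies. This is unambiguous, because a transparent line has the same algebra on both sides.

Opaque lines and junctions keep their labels. An algebra edge ending on an opaque line is attached by the action. Every remaining interior vertex is labelled $v_n$, where $n$ is its valence. Thus the *subset* $G$ determines a string net $[G]$.

Cutting $\Sigma$ along $G$ gives compact connected surfaces, the *faces* of $G$. The boundary of a face consists of sides of edges, corners at vertices, and gaps. A *stop* is a gap or a corner at an opaque junction.

The following operations on nets do not change the string net.

**(R1)** *Attach an algebra edge whose other end is free.*

This is the unit axiom.

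**(R2)** *Slide the end of an algebra edge along the boundary of a face, past a corner that is not a stop.*

There are three kinds of such corners.

- At a vertex $v_n$, attaching the end on either side of the corner, or at the vertex itself, gives $v_{n+1}$ by (1).
- At a corner between an opaque line and an algebra edge, the slide is associativity of the action.
- At the corner on the far side of that line, the slide is the commutation of the left and right actions.

**(R3)** *Erase a small algebra arc whose two ends are adjacent on the same side of an edge.*

Write $\rho$ for the action on that edge, so that $\rho=\mu$ on an algebra edge. For a right action the arc evaluates to
$$\rho(\rho\otimes\mathrm{id})(\mathrm{id}\otimes\Delta\eta)=\rho(\mathrm{id}\otimes\mu\Delta\eta)=\rho(\mathrm{id}\otimes\eta)=\mathrm{id}.$$
The case of a left action is the mirror image.

## 4. Filling nets

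**Definition.** A net is *filling* if each of its faces is a disc with at most one stop.

**Lemma 1 (existence).** *Every net can be enlarged to a filling net by attaching arcs at new trivalent vertices.*

*Proof.* Cut off each stop by an arc running alongside it. This produces one disc for each stop. Every other face now has nonempty boundary and no stop, so finitely many disjoint arcs cut it into discs. Choose all endpoints distinct and away from existing vertices. ∎

**Lemma 2 (absorption).** *Let $G\subset H$ be nets. If $G$ is filling and meets every component of $H$, then $[H]=[G]$.*

*Proof.* Subdivide edges so that $G$ is a subgraph of $H$. If $H\ne G$, some edge $e$ of $H$ outside $G$ has an end on $G$. By induction on the number of edges outside $G$, it suffices to show that the net $G\cup e$ is filling and that $[G\cup e]=[G]$.

The edge $e$ is an algebra edge running through a face $F$ of $G$. It does not end at a stop, because $G$ and $H$ agree near the stops.

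Suppose the other end of $e$ is not on $G$. Then $e$ slits $F$, which remains a disc with the same stops, and (R1) gives $[G\cup e]=[G]$.

Otherwise $e$ cuts $F$ into two discs, so $G\cup e$ is filling. Since $F$ has at most one stop, one of the two discs has none. By (1), we may move the ends of $e$ to distinct points that are not vertices of $G$. Now slide one end along the boundary of the disc without stops, using (R2), until it is next to the other end. Erase $e$ by (R3). ∎

**Lemma 3 (overlay).** *All filling nets on $S$ have the same string net.*

*Proof.* A filling net is connected within each component of $\Sigma$. Indeed, the part of the boundary of each face that lies on the net is connected. So a path between two points of the net can be rerouted along the net wherever it crosses a face.

Let $G$ and $G'$ be filling. They share the opaque lines and agree near the stops. Isotope $G'$ through nets so that, elsewhere, the algebra edges of $G$ and $G'$ meet in finitely many points and end at different points of the opaque lines. On any component of $\Sigma$ where the two nets are disjoint, also push an edge of $G'$ across an edge of $G$.

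Then $G\cup G'$ is a net, in which a crossing is simply a vertex $v_4$. It is connected within each component of $\Sigma$. Applying Lemma 2 twice gives
$$[G]=[G\cup G']=[G'].\qquad ∎$$

## 5. Proof of the theorem

**Well-definedness.** First, full Frobenius graphs exist. Sections 3 and 4 remain valid if all lines are treated as opaque. Start with the graph of $S$, add a circle in each component of $\Sigma$ that it misses, and apply Lemma 1. The algebra edges of the resulting filling net form a Frobenius graph in each region. These graphs are full, because the proof of Lemma 2 removes added edges using only the algebra and module axioms.

Now let $\Gamma$ be the graph of $S$ together with any choice of full Frobenius graphs. The label of a transparent junction lies in
$$\mathrm{Hom}_{A|A}(A,A\otimes_A\cdots\otimes_AA)\cong\mathrm{End}_{A|A}(A)=k,$$
so as a vertex it is a scalar multiple of $v_n$. Let $\lambda(S)$ be the product of these scalars. Apart from this factor, $\Gamma$ is labelled exactly as a net.

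Enlarge $\Gamma$ to a filling net by Lemma 1. By the definition of fullness, this does not change its string net. Lemma 3 therefore gives
$$\mathrm{Cor}(S)=\lambda(S)\,[G]\qquad\text{for every filling net }G\text{ on }S.\tag{2}$$
In particular, $\mathrm{Cor}(S)$ does not depend on the choice of full graphs. The idempotent $p$ attaches some arcs to $G$, so $p[G]=[G]$ by Lemma 2. Hence $\mathrm{Cor}(S)\in\mathrm{Bl}(S)$.

**Invariance.** Let $\gamma$ represent an element of $\mathrm{Map}(S)$, and let $G$ be filling. The map $\gamma$ preserves the labelled opaque lines, opaque junctions and boundary points, and the cyclic order of the edges at each opaque junction. After a local isotopy that puts the transparent legs at these junctions and boundary points back in place, $\gamma(G)$ is a net on $S$.

Its faces and stops are the images of those of $G$, so it is filling. By Lemma 3,
$$\gamma[G]=[\gamma(G)]=[G].$$
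Now apply (2).

**Sewing.** Let $G$ be filling on $S$, and let $G'$ be its image on the sewn world sheet $S'$. Then $G'$ is a net, and the sewing map takes $[G]$ to $[G']$ by definition.

The faces of $G'$ are obtained by gluing faces of $G$ along pairs of gaps. Each face of $G$ has at most one stop. So two paired gaps belong to two different discs, neither of which has any other stop. These two discs glue to a disc with no stop, and all other faces are unchanged. Hence $G'$ is filling.

Sewing neither creates nor removes junctions, so $\lambda(S')=\lambda(S)$. By (2), the sewing map takes $\mathrm{Cor}(S)$ to $\mathrm{Cor}(S')$. ∎

## 6. Remarks

**Hypotheses.** The proof uses only that $\mathcal C$ is linear and pivotal, and that the algebras are symmetric Frobenius with $\mu\Delta=\mathrm{id}$. The condition $\mathrm{End}_{A|A}(A)=k$ is needed only to let transparent junctions move. No property of the labels of opaque junctions is used, since nothing is ever slid past them.

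**The bound on stops.** It would not suffice to ask that all faces be discs. On an annulus with one radial transparent line, that line alone cuts out a disc with two gaps. Its string net is the identity, whereas the correlator is $p$. For $\mathcal C=\mathrm{Vect}$ and $A$ a matrix algebra of size at least two, these differ, because $p$ is the projection onto the centre of $A$.
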